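\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathbf 1_{\rm reg}}
\newcommand{\irr}{\mathbf 1_{\rm irr}}
\newcommand{\hex}{{\rm hex}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\tr}{\operatorname{tr}}
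\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Optimality of the hexagonal array]{Crystallization for the effective conductivity of a dilute packing of disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a plane conductor containing identical non-overlapping disks, and we ask which arrangement of the disks changes the effective conductivity the least. The expected answer is the hexagonal array. Low-concentration expansions compare this array with one competitor at a time, in a range of area fractions that depends on the competitor.

We prove that, below an absolute area fraction, the hexagonal array is the unique optimizer among all periodic or stationary random packings. The result holds for every contrast, perfect conductors and holes included. It needs no isotropy assumption and comes with a stability estimate.

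The proof relies on the method of reflections. The first reflection is a meromorphic function which solves the Weierstrass equation, up to a source that is controlled by the excess of conductivity.
\end{abstract}

\maketitle

\section{Introduction}

When small disks are dispersed in a conducting plane, the effective conductivity depends at leading order only on their area fraction. It is given by the Clausius--Mossotti formula, which is also the Hashin--Shtrikman bound \cite{HS}. This bound is attained if the sizes of the disks, or the shapes of the inclusions, can be chosen freely (see \cite{Milton}). For identical disks the positions matter, and one expects the hexagonal array to come closest to the bound. This is a crystallization problem in the sense of \cite{BL}, for an energy that is defined by an elliptic equation. The interaction has long range and is not a sum over pairs, so that results on pair potentials such as \cite{Theil} do not apply.

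\medskip

The conductivity of regular arrays has been computed in \cite{Rayleigh,PMM}. Kozlov \cite{Kozlov} and Berlyand and Mityushev \cite{BM} compared dilute periodic arrays with their random perturbations. The closest work is that of Mityushev and Rylko \cite{MR}, who conclude that the hexagonal array is optimal at low concentration among macroscopically isotropic periodic arrays. As we understand it, their argument minimizes successively the coefficients of the expansion in the area fraction, the centers being fixed. Such an argument shows that a given competitor loses below a threshold that depends on this competitor. We know of no earlier proof that the hexagonal array is a minimizer at some fixed small area fraction. The difference is a real one, see Remark~\ref{rem-main}.

To pass from one statement to the other, we need estimates which are uniform with respect to the number and the positions of the disks. Estimates of this kind were obtained by Hillairet, Lacave and Wu \cite{HLW} to derive the first-order homogenized Euler equations in a perforated domain. They expand the solution in reflections, use the mean-value property to turn the borderline sums over the holes into a Calder\'on--Zygmund operator, and control what is left by a variational principle. We follow this scheme and push it to the sixth order in the area fraction, which is the first order at which the hexagonal array departs from the bound.

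\medskip

Let us describe the setting. We identify $\R^2$ with $\CC$. A \emph{packing} is a random set $Z=\{z_j\}\subset\CC$ such that:
\begin{itemize}
\item $Z$ is stationary and ergodic under translations;
\item $|z_j-z_k|\geq 2a$ for $j\neq k$, where $a>0$ is the radius of the disks;
\item the intensity of $Z$ is $2/\sqrt3$, which is the density of $\Lambda:=\Z+e^{i\pi/3}\Z$.
\end{itemize}
The last condition only fixes the unit of length. After a uniform random shift, periodic sets are included, whatever the period lattice and the number of points per cell. We denote by $\chi$ the indicator function of $\bigcup_jB(z_j,a)$ and by $\phi=\E\chi=2\pi a^2/\sqrt3$ the area fraction.

The conductivity is $A=1+(\kappa-1)\chi$, with $\kappa\in(0,\infty)\setminus\{1\}$, and we set
\[
\beta:=\frac{\kappa-1}{\kappa+1}\in(-1,1).
\]
For $e\in\R^2$, let $E$ be the unique stationary, square integrable, curl-free field with mean $e$ such that $AE$ is divergence-free. The effective conductivity is the symmetric matrix defined by $\sigma e=\E[AE]$, see \cite{JKO}. We measure it by
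\begin{equation}\label{def-J}
J:=\frac1{2\beta\phi}\tr\big[(\sigma-{\rm I})(\sigma+{\rm I})^{-1}\big].
\end{equation}
The Clausius--Mossotti formula corresponds to $J=1$. For $Z=\Lambda$ the matrix $\sigma$ is a scalar $\sigma_\hex$, and we denote by $J_\hex$ the value of $J$. Since $\sigma$ is monotone in $\kappa$, we define these quantities for holes ($\kappa=0$) and perfect conductors ($\kappa=\infty$) as monotone limits.

\subsection{Main result on the effective conductivity}

We write $\av{F}$ for the average over the disks of a quantity $F_j$, see the notations below. To measure how far the surroundings of $z_j$ are from those of a point of $\Lambda$, we use the Hausdorff distance $d_H$ and set
\[
\delta_j:=\min\Big\{1,\ \min_{|\omega|=1}d_H\Big((Z-z_j)\cap B(0,\tfrac32),\ \omega\Lambda\cap B(0,\tfrac32)\Big)\Big\}.
\]

\begin{theorem}\label{main}
There exist absolute constants $\phi_0>0$ and $c>0$ such that, for every packing with $\phi\leq\phi_0$ and every $\kappa\in[0,\infty]\setminus\{1\}$,
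\begin{equation}\label{eq-main}
J\geq J_\hex+c\,\beta^2\phi^6\av{\delta^2}.
\end{equation}
Moreover, $J=J_\hex$ if and only if $Z$ is almost surely congruent to $\Lambda$.
\end{theorem}

\begin{remark}\label{rem-main}
The point of the theorem is that $\phi_0$ depends on nothing. We shall see that
\[
J=1+\beta^2\sum_{n\geq2}(n-1)a^{2n}\av{|s_n|^2}+O(\beta^4),\qquad s_n(j)=\sum_{k\neq j}(z_k-z_j)^{-n}.
\]
For $\Lambda$, the terms $n=2,\dots,5$ vanish. However, $\Lambda$ does not minimize the next term. It is even a strict local \emph{maximum} of $|s_6|$ among lattices of the same density, because $\log|s_6|$ is strictly superharmonic in the modular parameter and has a threefold symmetry at $\Lambda$. There are thus competitors which gain at order $a^{12}$ and lose arbitrarily little at lower orders. We have to show that the loss always exceeds the gain, also in the presence of clusters, voids, dislocations and slow changes of orientation.

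The constant $\phi_0$ is small and we do not compute it. The optimality of the hexagonal array up to the close-packing fraction is not proved here.
\end{remark}

The proof goes as follows. The method of reflections expresses $J$ as the maximum of a quadratic functional, so that every test polarization gives a lower bound. The first reflection is the meromorphic function $U(z)=\sum_k(z-z_k)^{-2}$. The poles of $U''-6U^2$ have coefficients $s_2$ and $s_3$, and these are heavily penalized in $J$. We deduce that, around most disks, $U$ is close to the Weierstrass function of a hexagonal lattice, with an error which is linear in $s_2,\dots,s_5$. A linear error cannot be absorbed by a quadratic penalty. The main step is to prove that it cancels on average, the reason being that none of the integers $2,\dots,5$ is a multiple of $6$.

Several ingredients are classical. The operator form of the reflections goes back to \cite{Rayleigh} (see \cite{Milton}), and the expansion of $\sigma$ in sums like $s_n$ is the tool of \cite{BM,MR}. We claim no priority for the fact that the exact vanishing of the first sums singles out $\Lambda$. The computation of $U''-6U^2$ at a pole is the Painlev\'e test for the Weierstrass equation, and the condition $s_3=0$ defines the locus of Airault, McKean and Moser \cite{AMM}. The separation between regular points and defects is in the spirit of \cite{Theil}.

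\subsection{Application to bounds and to ideal flows}

Let $G_n:=\sum_{\lambda\in\Lambda\setminus\{0\}}\lambda^{-n}$ for $n\geq3$. These numbers are real and bounded, they vanish unless $6$ divides $n$, and $G_6=5.863\ldots$

\begin{corollary}\label{cor-main}
For every packing with $\phi\leq\phi_0$, we have
\[
\sqrt{\det\sigma}\geq\sigma_\hex\quad\text{if }\kappa>1,\qquad\qquad\sqrt{\det\sigma}\leq\sigma_\hex\quad\text{if }\kappa<1,
\]
with equality only for the hexagonal array. Furthermore,
\[
J\geq1+\gamma\beta^2\phi^6,\qquad\gamma:=5G_6^2\Big(\frac{\sqrt3}{2\pi}\Big)^6=0.0754\ldots,
\]
and this bound is sharp up to $O(\beta^2\phi^{12})$.
\end{corollary}

The second inequality is the optimal improvement of the Hashin--Shtrikman bound for dilute identical disks. The constant $\gamma$ is the one found in \cite{PMM} for the hexagonal array.

The stream function of an ideal fluid around impermeable disks with zero circulations solves the problem with $\kappa=\infty$, which is the problem studied in \cite{HLW}. In this case $\frac12e\cdot\sigma e$ is the mean kinetic energy of the irrotational flow with mean velocity $e^\perp$. Since $\frac12\tr\sigma\geq\sqrt{\det\sigma}$, the hexagonal array is the dilute porous medium for which this energy, averaged over the direction of the flow, is the smallest.

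\medskip

The paper has three further sections. Section~\ref{sec-refl} sets up the reflections and Section~\ref{sec-rig} contains the rigidity estimates. They are combined in Section~\ref{sec-stab}.

\subsection*{Notations}

We set $\zeta_{jk}:=z_k-z_j$, $d_j:=\min_{k\neq j}|\zeta_{jk}|$ and $[\zeta]:=\max(1,|\zeta|)$. The constants in $C$, $c$, $O(\cdot)$ and $\lesssim$ are absolute. In particular they do not depend on $a$, on $\beta$ or on the packing.

If $F_j$ is a function of the packing seen from $z_j$, its average is $\av F:=\frac{\sqrt3}2\E\sum_{z_j\in[0,1)^2}F_j$. For a periodic packing, this is the mean over the disks of one cell. We often use the mass transport principle, which holds for nonnegative or absolutely integrable terms:
\begin{equation}\label{mtp}
\Av{\sum_kF_{jk}}=\Av{\sum_kF_{kj}}.
\end{equation}
We denote by $v_j$ the area of the Voronoi cell of $z_j$ divided by $\sqrt3/2$, so that $\av v=1$. Finally, since the disks do not overlap, we have for $a\leq1$, $r\geq0$ and $m\geq 3$
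\begin{equation}\label{crowd}
\sum_{k:\,|\zeta_{jk}|\geq r}[\zeta_{jk}]^{-m}\lesssim a^{-2}[r]^{2-m}.
\end{equation}

\section{The method of reflections}\label{sec-refl}

Until Section~\ref{sec-end} we assume that $|\beta|<1$, and $a$ is always smaller than a suitable absolute constant.

\subsection{Representation of $J$ via the method of reflections}

Let $S$ be the Beurling transform on stationary square integrable fields with values in $\CC$. It is defined by the spectral theorem, with multiplier $\bar\xi/\xi$ for $\xi\neq0$ and $0$ for $\xi=0$. Thus $\|S\|\leq1$ and $\overline{S\bar g}=S^*g$. The multipliers of the truncated kernels are uniformly bounded and converge pointwise, so that, in mean square,
\begin{equation}\label{def-S}
Sg(z)=-\frac1\pi\lim_{R\to\infty}{\rm p.v.}\int_{|z-z'|<R}\frac{g(z')}{(z-z')^2}\,{\rm d}z'.
\end{equation}
Let $\mathcal H$ be the space of such fields which vanish outside the disks. We give it the scalar product $(f,g)=\phi^{-1}\E[f\bar g]$, and we write $1$ for its element $\chi$. The reflection operator is
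\[
T:=-\chi S:\mathcal H\to\mathcal H,\qquad\|T\|\leq1.
\]

\begin{lemma}\label{lem-var}
We have
\begin{equation}\label{eq-var}
J=\big(({\rm I}-\beta^2T^*T)^{-1}1,1\big)=\max_{g\in\mathcal H}\Big\{2\Re(g,1)-\|g\|^2+\beta^2\|Tg\|^2\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The orthogonal projection on curl-free fields with zero mean has symbol $\xi\otimes\xi/|\xi|^2$. In complex notation it reads $\Gamma p=\frac12(p-\E p+\overline{Sp})$. The polarization $p=(\kappa-1)\chi E$ satisfies $E=e-\Gamma p$ and $\E p=(\sigma-{\rm I})e$. Since $\frac1{\kappa-1}+\frac12=\frac1{2\beta}$, the field $q=p/\beta$ solves
\[
q=e'1+\beta\,\overline{Tq},\qquad e':=(\sigma+{\rm I})e,
\]
and $(\sigma-{\rm I})(\sigma+{\rm I})^{-1}e'=\beta\phi\,(q,1)$. The map $q\mapsto\overline{Tq}$ is antilinear and its square is $T^*T$. Summing the reflections two by two, we find
\[
q=({\rm I}-\beta^2T^*T)^{-1}\big(e'1+\beta\,\overline{e'}\ \overline{T1}\big).
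\]
A real-linear map $e'\mapsto\alpha e'+\alpha'\overline{e'}$ has trace $2\Re\alpha$, which gives the first equality. The second one holds because ${\rm I}-\beta^2T^*T$ is positive definite, and the maximizer is $({\rm I}-\beta^2T^*T)^{-1}1$.
\end{proof}

We now compute $T$ on multipoles. The functions $e_n(w)=\sqrt{n+1}\,(w/a)^n$ are orthonormal in $B(0,a)$ for the normalized area. When $f$ is holomorphic in each disk, we write $f(z_j+w)=\sum_nf_n(j)e_n(w)$, so that $\|f\|^2=\sum_n\av{|f_n|^2}$.

For $m\geq0$, the Beurling transform of $\bar w^m\mathbf 1_{B(0,a)}$ vanishes inside the disk and equals $-a^{2m+2}w^{-m-2}$ outside. For $m=0$ this is the mean-value property. The disks which meet the circle $|z-z'|=R$ contribute $O(1/R)$ to \eqref{def-S}. Hence, along a sequence of radii, the limit
\[
U(z):=\lim_{R\to\infty}\sum_{|z_k|<R}\frac1{(z-z_k)^2}
\]
exists almost surely and locally uniformly. It is a stationary meromorphic function, equal to $-a^{-2}S\chi$ outside the disks. We write
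\begin{equation}\label{def-c}
U(z_j+w)=\frac1{w^2}+\sum_{n\geq0}c_n(j)w^n,\qquad c_n=(n+1)s_{n+2},
\end{equation}
where $s_n(j)=\sum_{k\neq j}\zeta_{jk}^{-n}$ for $n\geq3$, and $s_2:=c_0$. On $B(z_j,a)$ we have $T1=a^2(U-(z-z_j)^{-2})$, that is,
\begin{equation}\label{T1}
(T1)_n(j)=\frac{a^{n+2}}{\sqrt{n+1}}\,c_n(j).
\end{equation}
More generally, let $m\geq2$ be even and let $g=x_k\overline{e_m(z-z_k)}$ on $B(z_k,a)$, with bounded coefficients $x_k$. The binomial formula gives
\begin{equation}\label{Tm}
(Tg)_n(j)=\tau_{nm}a^{n+m+2}\sum_{k\neq j}x_k\zeta_{jk}^{-n-m-2},\qquad\tau_{nm}:=\frac{(n+m+1)!}{n!\,m!\sqrt{(n+1)(m+1)}}\leq4^{n+m}.
\end{equation}
Note that \eqref{T1} is the case $m=0$, $x_k=1$ of this formula.

\subsection{Construction of the hexagonal solution and first order expansion}

When $Z=\Lambda$, the function $U$ is the Weierstrass function $\wp$ of $\Lambda$, and
\[
\wp(w)=w^{-2}+5G_6w^4+\cdots,\qquad\wp''=6\wp^2,\qquad\wp(\varepsilon w)=\varepsilon^{-2}\wp(w)\quad\text{if }\varepsilon^6=1.
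\]
By \eqref{T1}--\eqref{Tm}, $T$ maps the span of the $\overline{e_{6q}}$, $q\geq0$, into the span of the $e_{6p-2}$, $p\geq1$, and $T^*$ maps the second space into the first one. The matrix of $T$ has the real entries $m_{pq}G_{6(p+q)}$, where
\[
m_{pq}:=\tau_{6p-2,6q}\,a^{6(p+q)}\leq(4a)^{6(p+q)},\qquad m_{10}=\sqrt5\,a^6.
\]
The maximizer $g^*$ in \eqref{eq-var} and its reflection therefore read $g^*=\sum_qg_q\overline{e_{6q}}$ and $Tg^*=\sum_pf_pe_{6p-2}$, where the real numbers $g_q$, $f_p$ solve
\begin{equation}\label{hex-syst}
f_p=\sum_{q\geq0}m_{pq}G_{6(p+q)}g_q,\qquad g_q=\mathbf 1_{q=0}+\beta^2\sum_{p\geq1}m_{pq}G_{6(p+q)}f_p.
\end{equation}
The matrix has norm $O(a^6)$, so $\|g^*\|\leq2$ for small $a$. With $b:=5G_6^2a^{12}$, we deduce from \eqref{hex-syst} that
\begin{equation}\label{hex-est}
\begin{gathered}
|f_p|\lesssim(4a)^{6p},\qquad|g_q|\lesssim(4a)^{6q+12}\quad(q\geq1),\\
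g_0=1+\beta^2\big(b+O(a^{24})\big),\qquad f_1=\sqrt b\,\big(1+O(a^{12})\big).
\end{gathered}
\end{equation}
Finally, by \eqref{eq-var},
\begin{equation}\label{hex-J}
J_\hex=g_0=2g_0-\sum_qg_q^2+\beta^2\sum_pf_p^2.
\end{equation}

\subsection{A differential equation for the first reflection}

We come back to a general packing and set $h:=U''-6U^2$. By \eqref{def-c}, we have $h(z_j+w)=\sum_{m\geq-2}h_m(j)w^m$ near $w=0$, with
\begin{equation}\label{recursion}
h_{n-2}=(n-4)(n+3)c_n-6\sum_{p+q=n-2}c_pc_q.
\end{equation}
In particular,
\begin{equation}\label{jet}
\begin{gathered}
h_{-2}=-12c_0,\qquad h_{-1}=-12c_1,\qquad h_0=-10c_2-6c_0^2,\\
h_1=-6c_3-12c_0c_1,\qquad h_2=-12c_0c_2-6c_1^2.
\end{gathered}
\end{equation}
The next lemma shows that the whole function $h$ is determined by $c_0,\dots,c_3$.

\begin{lemma}\label{lem-ode}
Let $K(w,\zeta):=\dfrac{w^3}{\zeta^3(w-\zeta)}$. Almost surely, for every $j$,
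\begin{equation}\label{eq-h}
h(z_j+w)=\sum_{m=-2}^2h_m(j)w^m-12\sum_{k\neq j}\Big(c_1(k)K(w,\zeta_{jk})+c_0(k)\partial_\zeta K(w,\zeta_{jk})\Big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof the bounds may depend on $a$ and on the realization. The function $U'=-2\sum_k(z-z_k)^{-3}$ is bounded on $\{\dist(z,Z)\geq a/2\}$. So $U$ grows at most linearly on this set and, by Cauchy's formula, $|c_0(k)|=O(1+|z_k|)$ while $c_1$ is bounded. The series in
\[
F(z):=h''(z)+12\sum_k\frac{{\rm d}^2}{{\rm d}z^2}\Big(\frac{c_0(k)}{(z-z_k)^2}+\frac{c_1(k)}{z-z_k}\Big)
\]
thus converges absolutely. By \eqref{jet}, $F$ is entire. It has polynomial growth, so it is a polynomial. The law of $F(z)$ does not depend on $z$, hence $F$ is constant and $F'=0$. Since $K(\cdot,\zeta)$ is $(w-\zeta)^{-1}$ minus its Taylor polynomial of degree $2$ at the origin, \eqref{eq-h} follows by integrating three times.
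\end{proof}

\section{Rigidity estimate}\label{sec-rig}

The size of the source $h$ around $z_j$ is measured by
\[
D_j:=\sum_{n=0}^3|c_n(j)|+\sum_{k\neq j}\frac{|c_0(k)|+|c_1(k)|}{[\zeta_{jk}]^4},
\]
and its global counterpart is
\[
\DD:=\Av{a^{-4}\big(|c_0|^2+|c_1|^2\big)+|c_2|^2+|c_3|^2}.
\]
This is finite since $T1\in\mathcal H$. The Cauchy--Schwarz inequality, \eqref{mtp} and \eqref{crowd} give the first of the following bounds, and \eqref{T1} gives the second one:
\begin{equation}\label{D-energy}
\av{D^2}\lesssim\DD,\qquad\qquad\sum_{n=0}^3\av{|(T1)_n|^2}\geq\frac14a^{10}\DD.
\end{equation}
We also set
\[
t_j:=s_6(j)/G_6.
\]
If $Z$ is a translate of $\omega\Lambda$, then $t_j=\omega^{-6}$. So $t_j$ is our candidate for the local scale and orientation of the lattice.

\subsection{Separation of the centers}

\begin{lemma}\label{lem-sep}
Let $r>0$. Assume that $|c_n(j)|r^{n+2}\leq\frac1{72}$ for $0\leq n\leq4$ and that
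\[
\sum_{k\neq j}\big(|c_0(k)|r^2+|c_1(k)|r^3\big)\min\Big(1,\frac r{|\zeta_{jk}|}\Big)^4\leq\frac1{72}.
\]
Then $d_j>r$.
\end{lemma}

\begin{proof}
Suppose that $d_j\leq r$. The assumptions are monotone in $r$, so they hold with $r=d_j$. The identities \eqref{recursion} and \eqref{eq-h} are covariant under dilations, and we may assume that $d_j=1$. For $m\geq3$, \eqref{eq-h} gives
\[
|h_m(j)|=12\Big|\sum_{k\neq j}\big(c_1(k)\zeta_{jk}^{-m-1}-(m+1)c_0(k)\zeta_{jk}^{-m-2}\big)\Big|\leq\frac{m+1}6.
\]
We claim that $|c_n(j)|\leq\frac16$ for all $n$. This is true for $n\leq4$. For $n\geq5$, it follows by induction from \eqref{recursion}:
\[
|c_n(j)|\leq\frac{n-1}{(n-4)(n+3)}\Big(\frac6{36}+\frac16\Big)\leq\frac16.
\]
Thus $|U(z_j+w)-w^{-2}|\leq(1-|w|)^{-1}$ for $|w|<1$. This is impossible, since $U(z_j+\cdot)$ has a double pole on the unit circle.
\end{proof}

We fix $M:=72\cdot64\cdot5G_6$. Let $\eta\leq(72\cdot128)^{-1}$ be a positive absolute constant, which will be chosen in Proposition~\ref{prop-wp}.

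\begin{definition}
The index $j$ is \emph{regular} if $D_j\leq\eta$ and $1/M\leq|t_j|\leq M$. Otherwise it is \emph{irregular}. We set
\[
\Delta_j:=\begin{cases}D_j+\big||t_j|-1\big|&\text{if $j$ is regular,}\\1&\text{otherwise,}\end{cases}\qquad\qquad\NN:=\av{\Delta^2}.
\]
\end{definition}

Applying Lemma~\ref{lem-sep} with $r=d_0:=(360\,G_6M)^{-1/6}$ and with $r=2$, we get:

\begin{corollary}\label{cor-sep}
If $j$ is regular, then $d_j>d_0$. If $D_j\leq\eta$ and $|t_j|<1/M$, then $d_j>2$, and thus $v_j\geq3$.
\end{corollary}

In particular, the factor $a^{-2}$ in \eqref{crowd} can be dropped when the sum is restricted to regular indices.

\subsection{Approximation of $U$ by the Weierstrass function}

We first record an estimate for the linearized equation near its singular point. There is an absolute $r_*\in(0,1/2)$ such that, if $r\leq r_*$ and $Y=O(w^5)$ is holomorphic on $\{|w|\leq r\}$, then
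\begin{equation}\label{lin}
\sup_{|w|\leq r}|Y|\leq\sup_{|w|\leq r}|Y''-12\wp Y|.
\end{equation}
Indeed, $k:=Y''-12w^{-2}Y$ vanishes to third order at $0$, and a comparison of Taylor coefficients gives $Y(w)=\frac{w^2}7\int_0^1(s^{-3}-s^4)k(sw)\,{\rm d}s$. By the Schwarz lemma, $\sup|Y|\leq\frac{r^2}7\sup|k|$. The term $12(\wp-w^{-2})Y$ is then absorbed for small $r$.

For a regular index $j$, we choose $\omega_j$ with $\omega_j^{-6}=t_j$, and we set
\[
\widetilde U_j(w):=\omega_j^2U(z_j+\omega_jw),\qquad u_j:=\widetilde U_j-\wp.
\]
The nonzero poles of $\widetilde U_j$ are the points $\tilde\zeta_{jk}=\zeta_{jk}/\omega_j$. The formulas \eqref{jet} and \eqref{eq-h} hold for $\tilde h_j:=\widetilde U_j''-6\widetilde U_j^2$ with these poles and with $\tilde c_n=\omega_j^{n+2}c_n$. The function $u_j$ is holomorphic near $0$, its coefficient of $w^4$ vanishes, and
\begin{equation}\label{eq-u}
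u_j''-12\wp u_j=6u_j^2+\tilde h_j.
\end{equation}

\begin{proposition}\label{prop-wp}
If $\eta$ is small enough, the following holds for every regular $j$.
\begin{enumerate}
\item We have $|u_j|\lesssim D_j$ on $\OO:=\{|w|\leq5,\ \dist(w,\Lambda\setminus\{0\})\geq\frac15\}$.
\item Every nonzero pole of $\widetilde U_j$ in $\{|w|<6\}$ is within distance $\frac1{10}$ of $\Lambda\setminus\{0\}$. For $\lambda\in\Lambda$ with $0<|\lambda|\leq\frac92$, there is exactly one pole $\tilde\zeta_\lambda$ within distance $\frac1{10}$ of $\lambda$, and
\begin{equation}\label{pole}
\tilde\zeta_\lambda-\lambda=\frac1{4\pi i}\oint_{|w-\lambda|=1/4}(w-\lambda)^2u_j(w)\,{\rm d}w=O(D_j).
\end{equation}
\item If $|\zeta_{jk}|\leq4|\omega_j|$, then $|t_k-t_j|\lesssim D_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $j$. By Corollary~\ref{cor-sep}, there is an absolute $r_0\leq r_*$ such that $\widetilde U$ has no nonzero pole in $\{|w|<2r_0\}$.

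\emph{Step 1: near the origin.} We write $u=Q+Y$, where $Q=\sum_{n\leq3}\tilde c_nw^n$ and $Y=O(w^5)$. By \eqref{eq-u},
\[
Y''-12\wp Y=6(Q+Y)^2+\big(\tilde h-Q''+12\wp Q\big).
\]
By \eqref{jet} and \eqref{eq-h}, the last bracket is holomorphic and $O(D)$ on $\{|w|\leq r_0\}$. So \eqref{lin} shows that $y(r):=\sup_{|w|\leq r}|Y|$ satisfies $y(r)\lesssim D+y(r)^2$ for $r\leq r_0$. As $y$ is continuous and $y(0)=0$, we get $|u|\lesssim D$ on $\{|w|\leq r_0\}$ if $\eta$ is small.

\emph{Step 2: continuation.} At this stage we know nothing about the number or the position of the other poles. Let $w_1$ be a point which is not a pole, with $r_0/2\leq|w_1|\leq6$ and $\dist(w_1,\Lambda\setminus\{0\})\geq\frac1{10}$. We join $w_0:=r_0/2$ to $w_1$ by a polygonal path $\ell$ in $B(0,7)$. We can require that $\ell$ has a bounded number of segments, stays at distance at least $c$ from $\Lambda$, and avoids the finitely many poles.

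Let $H$ be the solution along $\ell$ of $H''=\tilde h$ with $H(w_0)=H'(w_0)=0$. The double primitives of $(w-\zeta)^{-1}$ and $(w-\zeta)^{-2}$ involve only $\log(w-\zeta)$, and the argument of $w-\zeta$ varies by less than $\pi$ on each segment. Therefore \eqref{eq-h} gives
\begin{equation}\label{est-H}
|H(w)|\lesssim D+\sum_{k\neq j:\ |\tilde\zeta_{jk}|<8}|c_0(k)|\,\big|\log|w-\tilde\zeta_{jk}|\big|\qquad\text{on }\ell.
\end{equation}
In particular $\|H\|_{L^2(\ell)}\lesssim D$, however close the path is to the poles. The function $V=u-H$ solves
\[
V''=12\wp(V+H)+6(V+H)^2,
\]
and its Cauchy data at $w_0$ are $O(D)$ by Step 1. Parametrizing $\ell$ by arc length, we obtain $|V(s)|\lesssim D+\int_0^s(|V|+|V|^2)$. Gronwall's lemma yields $|V|\lesssim D$ on $\ell$ if $\eta$ is small.

Hence $|u(w_1)|$ is bounded by the right-hand side of \eqref{est-H} at $w=w_1$. A logarithmic bound is not compatible with a double pole. This proves the first sentence of (2). The points of $\OO$ are then at distance at least $\frac1{10}$ from all nonzero poles, and (1) follows.

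\emph{Step 3: location of the poles.} The principal part of $\widetilde U$ at a pole $\zeta$ is $(w-\zeta)^{-2}$. On the circle $|w-\lambda|=\frac14$, the integral $\frac1{2\pi i}\oint(w-\lambda)\widetilde U$ thus counts the poles inside. By (1) it equals $1+O(D)$, so it equals $1$ if $\eta$ is small. Next, $\frac1{2\pi i}\oint(w-\lambda)^2\widetilde U=2(\tilde\zeta_\lambda-\lambda)$, and the same integral vanishes for $\wp$. This gives \eqref{pole}. Finally, if $\tilde\zeta_{jk}=\tilde\zeta_\lambda$, then
\[
5G_6\frac{t_k}{t_j}=\frac1{2\pi i}\oint\frac{\widetilde U(w)}{(w-\tilde\zeta_\lambda)^5}\,{\rm d}w=\frac1{2\pi i}\oint\frac{\wp(w)}{(w-\lambda)^5}\,{\rm d}w+O(D)=5G_6+O(D),
\]
which proves (3).
\end{proof}

From now on $\eta$ is fixed. We take it small enough that, for regular $j$, the Voronoi cell of $z_j$ is the hexagon determined by the six neighbors $z_j+\omega_j\tilde\zeta_\lambda$, $\lambda^6=1$. By (2), we also have
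\begin{equation}\label{delta}
\delta_j\lesssim\Delta_j\qquad\text{for every }j.
\end{equation}

\subsection{Slow variation of the orientation}

Let $\hat t_j:=t_j$ if $j$ is regular and $\hat t_j:=0$ otherwise. We set
\[
\rho_j:=\sum_k|\hat t_j-\hat t_k|\,[\zeta_{jk}]^{-8}.
\]

\begin{lemma}\label{lem-chain}
We have $\Av{\sum_k|\hat t_j-\hat t_k|^2[\zeta_{jk}]^{-8}}\lesssim a^{-2}\NN$ and $\av{\rho^2}\lesssim a^{-4}\NN$.
\end{lemma}

\begin{proof}
The second bound follows from the first one by the Cauchy--Schwarz inequality and \eqref{crowd}. For the first one, a pair of irregular indices does not contribute, so by \eqref{mtp} we may assume that $j$ is regular.

We walk from $j$ towards $k$. At a regular index $i\neq k$, we jump to $k$ if $|\zeta_{ik}|\leq4|\omega_i|$. Otherwise we move to the one of the six neighbors of $i$ that is closest to $z_k$, which reduces the distance to $z_k$ by at least $c$. We stop at $k$ or at the first irregular index. The walk has $O([\zeta_{jk}])$ steps and stays within distance $2|\zeta_{jk}|$ of $z_j$.

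If it meets an irregular index $i$, then $|\hat t_j-\hat t_k|\leq2M=2M\Delta_i$. If it does not, we add the bounds of Proposition~\ref{prop-wp}(3) along the walk. In both cases,
\[
|\hat t_j-\hat t_k|^2\lesssim[\zeta_{jk}]\sum_{i:\ |\zeta_{ji}|\leq2|\zeta_{jk}|}\Delta_i^2.
\]
By \eqref{crowd}, this gives $\sum_k|\hat t_j-\hat t_k|^2[\zeta_{jk}]^{-8}\lesssim a^{-2}\sum_i\Delta_i^2[\zeta_{ji}]^{-5}$. We average over regular $j$ and conclude with \eqref{mtp} and Corollary~\ref{cor-sep}.
\end{proof}

\subsection{Cancellation of the linear terms}

The quantities that we need are invariant under rotations. At first order, they only involve the symmetric part of $u_j$,
\[
Y_j(w):=\frac16\sum_{\varepsilon^6=1}\varepsilon^2u_j(\varepsilon w)\qquad(j\text{ regular}).
\]
This function does not depend on the choice of $\omega_j$. Its Taylor series contains only the exponents $10,16,22,\dots$, and $|Y_j|\lesssim D_j$ on $\OO$. The main estimate of the paper is that its average is of second order. We set
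\[
\RR:=\DD+\sqrt{\DD\NN},\qquad\OO_0:=\big\{|w|\leq\tfrac75,\ |w-\lambda|\geq\tfrac14\text{ whenever }\lambda^6=1\big\}.
\]

\begin{proposition}\label{prop-cancel}
We have $|\av{\reg Y}|\lesssim\RR$ on $\OO_0$.
\end{proposition}

\begin{proof}
Let $\mathcal Y:=\av{\reg Y}$, which is holomorphic near $\OO_0$ and is $O(w^{10})$. It suffices to prove that
\begin{equation}\label{goal}
|\mathcal Y''-12\wp\mathcal Y|\lesssim\RR\qquad\text{on }\OO_0.
\end{equation}
Indeed, \eqref{lin} then bounds $\mathcal Y$ near the origin, and Gronwall's lemma along paths of bounded length extends the bound to $\OO_0$.

\emph{Step 1: the symmetrized equation.} We apply $\frac16\sum_\varepsilon\varepsilon^4(\cdot)(\varepsilon w)$ to \eqref{eq-u}. This operation keeps the exponents congruent to $2$ modulo $6$. In the first sum of \eqref{eq-h} only $\tilde h_2w^2$ survives, and it is $O(D_j^2)$ by \eqref{jet}. The kernel $K$ becomes
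\[
K^\sharp(w,\zeta):=\frac{w^8}{\zeta^3(w^6-\zeta^6)}=-\sum_{m=8,14,\dots}\frac{w^m}{\zeta^{m+1}},
\]
the expansion being valid for $|w|<|\zeta|$. We fix $w\in\OO_0$ and introduce
\[
L(t,\zeta):=\frac{w^8}{t\zeta^3(w^6-t\zeta^6)},
\]
so that $L(\omega^{-6},\zeta)=\omega^3K^\sharp(w,\zeta/\omega)$. For regular $j$, we obtain
\[
(Y_j''-12\wp Y_j)(w)=-12\sum_{k\neq j}\Big(c_1(k)L(t_j,\zeta_{jk})+c_0(k)\partial_\zeta L(t_j,\zeta_{jk})\Big)+O(D_j^2).
\]
By Proposition~\ref{prop-wp}(2) and Corollary~\ref{cor-sep}, we have for regular $j$ and all $k\neq j$
\begin{equation}\label{denom}
|\zeta_{jk}|\geq d_0,\qquad|w^6-t_j\zeta_{jk}^6|\gtrsim[\zeta_{jk}]^6.
\end{equation}
Hence $L(t_j,\zeta_{jk})$ and $\partial_\zeta L(t_j,\zeta_{jk})$ are $O([\zeta_{jk}]^{-9})$. We can average and use \eqref{mtp}:
\begin{equation}\label{swap}
(\mathcal Y''-12\wp\mathcal Y)(w)=-12\av{c_1X+c_0X'}+O(\DD),
\end{equation}
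where
\[
X_k:=\sum_{j\neq k\text{ regular}}L(t_j,\zeta_{jk}),\qquad X_k':=\sum_{j\neq k\text{ regular}}\partial_\zeta L(t_j,\zeta_{jk}).
\]

\emph{Step 2: the coefficients are small.} We claim that
\begin{equation}\label{est-X}
|X_k|+|X_k'|\lesssim\Delta_k+\rho_k.
\end{equation}
If $k$ is irregular, the left-hand side is $O(1)$ because regular centers are separated, and $\Delta_k=1$.

Let $k$ be regular. Then \eqref{denom} also holds with $t_k$ in place of $t_j$, for all $j\neq k$. We have
\[
L(t,\zeta)-L(t',\zeta)=(t'-t)\frac{w^8\,(w^6-(t+t')\zeta^6)}{tt'\zeta^3(w^6-t\zeta^6)(w^6-t'\zeta^6)}.
\]
We use this identity and its derivative in $\zeta$ when $j$ is regular, and the bound $|\hat t_j-\hat t_k|\geq1/M$ when it is not. Up to an error $O(\rho_k)$, we may thus replace $t_j$ by $t_k$ in $X_k$ and $X_k'$, and let the sums run over all $j\neq k$. Since $L$ is odd in $\zeta$, the resulting sums are $-\omega_k^3\Phi(w)$ and $\omega_k^2\Psi(w)$, with
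\[
\Phi(w):=\sum_{j\neq k}K^\sharp(w,\tilde\zeta_{kj}),\qquad\Psi(w):=\sum_{j\neq k}\partial_\zeta K^\sharp(w,\tilde\zeta_{kj}).
\]
Let $\tilde c_m=\omega_k^{m+2}c_m(k)$. Near $w=0$, the expansion of $K^\sharp$ gives
\[
\Phi'(w)=-\sum_{m=7,13,\dots}\tilde c_mw^m,\qquad\Psi(w)=\sum_{m=8,14,\dots}\tilde c_mw^m.
\]
None of these exponents appears in $\wp$. By analytic continuation, we get on $\OO_0$
\[
\Phi'(w)=\tilde c_1w-\frac16\sum_{\varepsilon^6=1}\varepsilon^{-1}u_k(\varepsilon w),\qquad\Psi(w)=-\tilde c_2w^2+\frac16\sum_{\varepsilon^6=1}\varepsilon^{-2}u_k(\varepsilon w).
\]
Both are $O(D_k)$ by Proposition~\ref{prop-wp}(1), and $\Phi(0)=0$. This proves \eqref{est-X}.

\emph{Step 3: conclusion.} By the definition of $\DD$, \eqref{est-X} and Lemma~\ref{lem-chain},
\[
|\av{c_1X+c_0X'}|\lesssim(a^4\DD)^{1/2}(a^{-4}\NN)^{1/2}=\sqrt{\DD\NN}.
\]
With \eqref{swap}, this is \eqref{goal}.
\end{proof}

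We draw two consequences. The first concerns the area occupied by the regular disks. The second concerns the interactions between multipoles oriented along the local lattice. We set
\[
\theta_j:=\begin{cases}t_j/|t_j|&\text{if $j$ is regular,}\\0&\text{otherwise,}\end{cases}\qquad\quad\mu:=\av{\reg(|t|-1)},\qquad\nu:=\av{\irr}\leq\NN,
\]
with the convention $\theta_j^0=1$. Note that $|\theta_j^q-\theta_k^q|\lesssim q|\hat t_j-\hat t_k|$ for $q\geq1$. For $p\geq1$ and $q\geq0$, let
\[
I_{pq}:=\Av{\bar\theta_j^{\,p}\sum_{k\neq j}\bar\theta_k^{\,q}\,\zeta_{jk}^{-6(p+q)}}.
\]

\begin{corollary}\label{cor-cancel}
We have
\begin{equation}\label{area}
\av{\reg\,v}=\av{\reg|t|^{-1/3}}+O(\RR).
\end{equation}
Moreover, $I_{10}=G_6(1+\mu-\nu)$ and, for $r=p+q\geq2$,
\begin{equation}\label{pair}
|I_{pq}-G_{6r}(1+r\mu)|\leq C^r(\DD+a^{-2}\NN).
\end{equation}
\end{corollary}

\begin{proof}
Let $j$ be regular. The area of its Voronoi hexagon is a smooth function of the six neighbors. In the regular hexagon, each side has length $1/\sqrt3$ and is centered at $\lambda/2$. Hence, using \eqref{pole} and the change of variable $w\mapsto\lambda w$,
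\[
|t_j|^{1/3}v_j=1+\frac13\Re\sum_{\lambda^6=1}\frac{\tilde\zeta_\lambda-\lambda}\lambda+O(D_j^2)=1+\Re\frac1{2\pi i}\oint_{|w-1|=1/4}(w-1)^2Y_j(w)\,{\rm d}w+O(D_j^2).
\]
We multiply by $|t_j|^{-1/3}=1+O(\Delta_j)$ and average. Since $\av{D\Delta}\lesssim\sqrt{\DD\NN}$, Proposition~\ref{prop-cancel} gives \eqref{area}.

The value of $I_{10}$ follows from $\bar\theta s_6=G_6|t|\reg$. Let now $r\geq2$. The kernel $\zeta^{-6r}$ is even, so \eqref{mtp} yields
\[
I_{pq}=\av{\bar\theta^{\,r}s_{6r}}-\frac12\Av{\sum_{k\neq j}(\bar\theta_j^{\,p}-\bar\theta_k^{\,p})(\bar\theta_j^{\,q}-\bar\theta_k^{\,q})\,\zeta_{jk}^{-6r}}.
\]
In each nonzero term of the last sum, $j$ or $k$ is regular, so that $|\zeta_{jk}|^{-6r}\leq C^r[\zeta_{jk}]^{-8}$. By Lemma~\ref{lem-chain}, this sum contributes at most $C^ra^{-2}\NN$.

For regular $j$ we have $s_{6r}(j)=t_j^r(G_{6r}+y_r(j))$, where $(6r-1)y_r(j)$ is the coefficient of $w^{6r-2}$ in $Y_j$. Cauchy's estimates on $|w|=\frac12$ give $|y_r(j)|\leq C^rD_j$ and, by Proposition~\ref{prop-cancel}, $|\av{\reg y_r}|\leq C^r\RR$. As $|t_j|^r=1+r(|t_j|-1)+O(C^r\Delta_j^2)$, we obtain
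\[
\av{\bar\theta^{\,r}s_{6r}}=\av{\reg|t|^r(G_{6r}+y_r)}=G_{6r}(1-\nu+r\mu)+O\big(C^r(\DD+\NN)\big).
\]
Since $\nu\leq\NN$, this proves \eqref{pair}.
\end{proof}

\section{Stability estimate}\label{sec-stab}

\subsection{Choice of the test polarization}

We copy the hexagonal solution on each regular disk, with the local orientation, and we keep only its constant part on the other disks:
\[
g(z_j+w):=g_0+\sum_{q\geq1}g_q\,\bar\theta_j^{\,q}\,\overline{e_{6q}(w)},\qquad|w|<a.
\]
Then $(g,1)=g_0$ and $\|g\|^2\leq\sum_qg_q^2$. By \eqref{eq-var} and \eqref{hex-J},
\begin{equation}\label{start}
J-J_\hex\geq\beta^2\Big(\|Tg\|^2-\sum_pf_p^2\Big).
\end{equation}

\begin{proposition}\label{prop-test}
There is a number $P=2b(1+O(a^{12}))$ such that
\begin{equation}\label{eq-test}
\|Tg\|^2-\sum_pf_p^2\geq\frac{a^{10}}{10}\DD+P\mu+b\Av{\irr\Big(\frac{|t|^2}3-1\Big)}-Ca^{22}(\DD+\NN).
\end{equation}
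\end{proposition}

\begin{proof}
By \eqref{Tm}, we have $(Tg)_n=g_0(T1)_n+r_n$ with
\[
r_n(j)=\sum_{q\geq1}\tau_{n,6q}\,a^{n+2+6q}g_q\sum_{k\neq j}\bar\theta_k^{\,q}\,\zeta_{jk}^{-(n+2+6q)}.
\]
In $\|Tg\|^2=\sum_n\av{|(Tg)_n|^2}$, we keep three disjoint groups of terms and drop the others.

\emph{The modes $n\leq3$.} Here the exponent $N=n+2+6q$ is at least $8$ and is not a multiple of $6$. For regular $j$, Proposition~\ref{prop-wp}(1) and Cauchy's estimates give $|s_N(j)|\leq C^ND_j$. Thus, for every $j$,
\[
\Big|\sum_{k\neq j}\bar\theta_k^{\,q}\zeta_{jk}^{-N}\Big|\leq|\theta_j|\,|s_N(j)|+\sum_{k\neq j}|\theta_k^q-\theta_j^q|\,|\zeta_{jk}|^{-N}\leq C^N(\Delta_j+\rho_j).
\]
By \eqref{hex-est} and Lemma~\ref{lem-chain}, we get $|r_n|\lesssim a^{26}(\Delta+\rho)$ and $\av{|r_n|^2}\lesssim a^{48}\NN$. With the inequality $|x+y|^2\geq\frac12|x|^2-|y|^2$ and \eqref{D-energy}, this yields
\[
\sum_{n\leq3}\av{|(Tg)_n|^2}\geq\frac{a^{10}}{10}\DD-Ca^{48}\NN.
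\]

\emph{The mode $n=4$ on irregular disks.} We have $|(T1)_4|^2=b|t|^2$. Only regular indices $k$ contribute to $r_4$, so $|r_4|\lesssim a^{30}$ by Corollary~\ref{cor-sep}. Therefore
\[
\av{\irr|(Tg)_4|^2}\geq\frac b3\av{\irr|t|^2}-Ca^{60}\NN.
\]

\emph{The modes $n=6p-2$ on regular disks.} We use $|x|^2\geq2f_p\Re(\bar\theta^{\,p}x)-f_p^2$ and obtain
\[
\sum_{p\geq1}\av{\reg|(Tg)_{6p-2}|^2}\geq2\sum_{p,q}m_{pq}f_pg_q\Re I_{pq}-(1-\nu)\sum_pf_p^2.
\]
We insert Corollary~\ref{cor-cancel}. By \eqref{hex-est}, $|m_{pq}f_pg_q|\lesssim(4a)^{12(p+q)}$, so the errors in \eqref{pair} add up to $O(a^{22}(\DD+\NN))$. By \eqref{hex-syst}, $\sum_{p,q}m_{pq}G_{6(p+q)}f_pg_q=\sum_pf_p^2$. The right-hand side is thus at least
\[
\sum_pf_p^2+P\mu+\big(f_1^2-2m_{10}G_6f_1g_0\big)\nu-Ca^{22}(\DD+\NN),
\]
where
\[
P:=2\sum_{p,q}(p+q)\,m_{pq}G_{6(p+q)}f_pg_q=2b\big(1+O(a^{12})\big).
\]
By \eqref{hex-est}, the coefficient of $\nu$ is $-b+O(a^{24})$, and $\nu\leq\NN$. Adding the three groups gives \eqref{eq-test}.
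\end{proof}

\subsection{The area constraint}

It remains to use that the density is prescribed. Since $\av{v-1}=0$, \eqref{area} gives
\[
P\mu=P\Av{\reg\big(|t|+3|t|^{-1/3}-4\big)}+3P\av{\irr(v-1)}+O(b\RR).
\]
The function $x\mapsto x+3x^{-1/3}-4$ vanishes at $x=1$ together with its derivative, and it is uniformly convex on $[1/M,M]$. Hence, for regular $j$,
\[
|t_j|+3|t_j|^{-1/3}-4\geq c\Delta_j^2-CD_j^2.
\]
For irregular $j$ and small $a$, we have
\[
3P(v_j-1)+b\Big(\frac{|t_j|^2}3-1\Big)\geq b\Big(5v_j+\frac{|t_j|^2}3-8\Big)\geq b\Big(1-\frac{9D_j^2}{\eta^2}\Big).
\]
The last inequality is clear if $D_j>\eta$. If $D_j\leq\eta$, then either $|t_j|>M\geq6$, or $|t_j|<1/M$ and $v_j\geq3$ by Corollary~\ref{cor-sep}. In both cases the middle bracket is at least $1$.

We add these bounds and use \eqref{D-energy}. Young's inequality allows us to absorb the term $\sqrt{\DD\NN}$ contained in $\RR$, and we arrive at
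\begin{equation}\label{eq-area}
P\mu+b\Av{\irr\Big(\frac{|t|^2}3-1\Big)}\geq c\,a^{12}\NN-Ca^{12}\DD.
\end{equation}

\subsection{End of proof of Theorem~\ref{main}}\label{sec-end}

Combining \eqref{start}, \eqref{eq-test} and \eqref{eq-area}, we find
\[
J-J_\hex\geq\beta^2\Big[\Big(\frac{a^{10}}{10}-Ca^{12}\Big)\DD+\big(c\,a^{12}-Ca^{22}\big)\NN\Big].
\]
All the constants are absolute. So there is an absolute $a_0>0$ such that, for $a\leq a_0$, the right-hand side is at least $\frac c2\beta^2a^{12}\NN$. With \eqref{delta} and $\phi=2\pi a^2/\sqrt3$, this is \eqref{eq-main} for $|\beta|<1$. The cases $\kappa=0$ and $\kappa=\infty$ follow by letting $|\beta|\to1$.

If $J=J_\hex$, then almost surely $\delta_j=0$ for all $j$. This means that the other centers at distance less than $\frac32$ from $z_j$ are exactly the vertices of a regular hexagon of radius $1$ centered at $z_j$. The hexagons of two neighbors have the same orientation, since each one contains the center of the other. So $Z$ contains a lattice congruent to $\Lambda$. Any other center would be at distance less than $1$ from this lattice, which is excluded. Conversely, $J$ is invariant under rotations and translations. The theorem is proved. \qed

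\begin{proof}[Proof of Corollary~\ref{cor-main}]
If $\kappa>1$, the eigenvalues of $\sigma$ are $e^{2x_1}$ and $e^{2x_2}$ with $x_1,x_2\in[0,\infty]$. By the concavity of $\tanh$ on this interval and Theorem~\ref{main},
\[
\tanh\frac{x_1+x_2}2\geq\frac{\tanh x_1+\tanh x_2}2=\beta\phi J\geq\beta\phi J_\hex=\tanh\Big(\frac12\log\sigma_\hex\Big).
\]
Thus $\sqrt{\det\sigma}\geq\sigma_\hex$, and equality forces $J=J_\hex$. If $\kappa<1$, we apply the same argument to $\sigma^{-1}$.

Finally, choosing $g=1$ in \eqref{eq-var} gives $J_\hex\geq1+\beta^2b$, while \eqref{hex-est} and \eqref{hex-J} give $J_\hex=1+\beta^2(b+O(a^{24}))$. It remains to note that $b=\gamma\phi^6$.
\end{proof}

\end{document}
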